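\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{pbm}[lma]{Problem}
\newtheorem{ntn}[lma]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\infty}
\newcommand{\ep}{\varepsilon}

\title[Quotients of $L^p$-operator algebras]{Quotients of $L^p$-operator algebras, up to isomorphism and up to isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\neq 2$, we show that a quotient of an $L^p$-operator algebra need not even be isomorphic to a closed algebra of operators on a subspace of an $L^q$-space, for any finite $q$.
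This happens for every quotient of the algebra $F^p(\Z)$ of $p$-pseudofunctions whose spectrum has boundary of positive measure.
We also show that the spectrum of an isometrically representable proper quotient of $F^p(\Z)$ is affinely independent up to a finite set.
For $p=1$ we determine all such quotients, which solves that case of a problem of Gardella and Thiel.
\end{abstract}

\maketitle

\section{Introduction}

A Banach algebra is an \emph{$L^p$-operator algebra} if it is isometrically isomorphic to a closed subalgebra of $\B(X)$ for some $L^p$-space $X$.
For $p=2$, a classical theorem of Bernard, Cole and Lumer says that this property passes to quotients.
For general $p\in[1,\I)$, Le Merdy proved that a quotient of an $L^p$-operator algebra acts isometrically on a quotient of a subspace of an $L^p$-space, and he asked whether an $L^p$-space would do; see Corollary~3.2 and Problem~3.8 in~\cite{LeM}.

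Gardella and Thiel answered this question negatively, first for $p=1$ in~\cite{GTisom} and then for all $p\neq 2$ in~\cite{GTquot}.
Their examples are quotients of $F^p(\Z)$, the algebra generated by the bilateral shift on $\ell^p(\Z)$ and its inverse.
This is an algebra of continuous functions on the circle $S^1$, and we write $Q^p(E)$ for the quotient obtained by restricting to a closed set $E\subseteq S^1$.
Theorem~2.5 in~\cite{GTquot} states that if $p\neq2$ and $E\neq S^1$ has nonempty interior, then $Q^p(E)$ is not an $L^q$-operator algebra for any $q\in[1,\I)$.
Problem~2.8 there asks which quotients of $F^p(\Z)$ are $L^p$-operator algebras.
Later, Blecher and Phillips found, for some $p$, a counterexample in which the ideal has a contractive approximate identity; see Example~4.7 in~\cite{BP}.

These results concern contractive homomorphisms.
The restriction is essential in the theorem of Gardella and Thiel: if $E$ is an arc and $p>1$, then $Q^p(E)$ \emph{is} isomorphic to an $L^p$-operator algebra (Remark~\ref{rmk:sharp}).
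It is therefore natural to ask Le Merdy's question up to isomorphism, and we know of no earlier answer to it in this form.

In Theorem~\ref{thm:main}, we show that the answer is negative for every $p\neq 2$.
If the boundary of $E$ has positive measure, then $Q^p(E)$ is not isomorphic to a closed subalgebra of $\B(X)$ when $X$ is a subspace of an $L^q$-space with $q\in[1,\I)$, or a quotient of an $L^q$-space with $q\in(1,\I]$.
The same holds when $E$ is a suitable convergent sequence.
The ranges of $q$ are optimal, since every Banach space is a subspace of an $L^\I$-space and a quotient of an $L^1$-space.
Positive measure cannot be weakened to Hausdorff dimension one.
We also find the sharp exponent for the distortion of $n$-dimensional quotients (Proposition~\ref{prop:exponent}).

In particular, Le Merdy's theorem needs both the subspaces and the quotients.
This conflicts with the assertion, attributed in~\cite{GTquot} to Corollary~1.5.2.3 in~\cite{Jun}, that algebras acting on subspaces of $L^p$-spaces are closed under quotients.
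As quoted, that assertion is false for $p\neq2$.
We have not consulted~\cite{Jun}, and make no claim about the original formulation.
Remark~\ref{rmk:nilpotent} gives a short independent counterexample for $p>2$.

We then return to isometric representations.
In Theorem~\ref{thm:isometric}, we show that if $E\neq S^1$ and $Q^p(E)$ is an $L^q$-operator algebra, then $E$ consists of independent cosets of finite subgroups of pairwise coprime orders.
Thus a single progression $a,ad,ad^2$ in $E$, with $d$ of infinite order, already gives the conclusion that~\cite{GTquot} draws from an arc.
Theorem~\ref{thm:p1} solves Problem~2.8 in~\cite{GTquot} completely for $p=1$.
For $p>1$ our solution is partial; see Corollary~\ref{cor:countable} and Problem~\ref{pbm:open}.

The proof of Theorem~\ref{thm:main} rests on the fact that a Fourier multiplier on a translation-invariant \emph{subspace} can behave very differently on the two sides of the exponent $2$.
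We exhibit such multipliers, in one case by means of Bourgain's $\Lambda(r)$-sets~\cite{Bou}, and we place them inside $E$ using an idea of Lebedev and Olevski\u{\i}~\cite{LO}.

\section{The examples}

Homomorphisms are not assumed to be contractive or unital.
An \emph{embedding} of a Banach algebra $A$ into $\B(X)$ is a bounded, injective homomorphism $\varphi\colon A\to\B(X)$ with closed range, and $\varphi^{-1}$ denotes its inverse on that range.
Compact groups carry their normalized Haar measure.

\begin{ntn}
Let $p\in[1,\I)$, and set $\theta(p)=|\frac1p-\frac12|$.
We regard $F^p(\Z)$ as a subalgebra of $C(S^1)$, the norm $\|f\|_{F^p}$ being that of convolution by $(\widehat f(n))_{n\in\Z}$ on $\ell^p(\Z)$.
The \emph{hull} of a closed ideal is the set of common zeros of its elements.
For a closed set $E\subseteq S^1$, we put
\[
I(E)=\{f\in F^p(\Z)\colon f|_E=0\},\qquad Q^p(E)=F^p(\Z)/I(E),
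\]
and we regard the elements of $Q^p(E)$ as functions on $E$.
(In~\cite{GTquot}, this algebra is called $A_V$, where $V=S^1\setminus E$.)

For $\delta\in(0,\pi)$, we set $\tau_\delta(e^{ix})=\max\{0,1-|x|/\delta\}$ for $|x|\leq\pi$.
The Fourier coefficients of $\tau_\delta$ are nonnegative and have sum $1$.
\end{ntn}

We will use three standard facts.
\begin{itemize}
\item[(F1)] If $\theta(s)\leq\theta(p)$, then $\|f\|_\I\leq\|f\|_{F^s}\leq\|f\|_{F^p}\leq\|f\|_{F^1}=\sum_n|\widehat f(n)|$, by duality and the Riesz--Thorin theorem. Moreover, $\|\overline f\|_{F^p}=\|f\|_{F^p}$.
\item[(F2)] If $R$ is an invertible isometry of an $L^s$-space, then $f\mapsto f(R)$ extends from trigonometric polynomials to a contractive homomorphism on $F^s(\Z)$. This is the transference principle; see~\cite{CW}.
\item[(F3)] A closed ideal of $F^p(\Z)$ contains every element whose closed support is disjoint from its hull. This holds because $F^p(\Z)$ is semisimple and regular, with spectrum $S^1$.
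\end{itemize}

Given a finite set $\Lambda\subseteq\Z$ and a function $m\colon\Lambda\to\C$, let $T_m$ be the operator on $\operatorname{span}\{w^j\colon j\in\Lambda\}$ with $T_m(w^j)=m(j)w^j$.
We write $\|m\|_{\Lambda,r}$ for its norm when this span is regarded as a subspace of $L^r(S^1)$.

We begin by comparing these norms for different exponents.
Three-term polynomials and their amplification by products are familiar from the majorant problem; see~\cite{GR} and~\cite{MS}.
In the next two proofs, $c$ and $C$ denote positive constants that depend only on the exponents and may change from line to line.

\begin{lma}\label{lma:three}
Let $1<s<2<q<\I$.
Set $\Lambda=\{0,1,N\}$, and define $m(0)=m(1)=1$ and $m(N)=-1$.
If $N$ is large enough, then $\|m\|_{\Lambda,s}>\|m\|_{\Lambda,q}$.
\end{lma}
\begin{proof}
We will show that, for large $N$,
\begin{equation}\label{eq:three}
\|m\|_{\Lambda,q}^q\leq 1+CN^{-3}\qquad\text{and}\qquad \|m\|_{\Lambda,s}^s\geq 1+cN^{-s-1}.
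\end{equation}
This suffices, because $s+1<3$ and $\|m\|_{\Lambda,q}^s\leq\|m\|_{\Lambda,q}^q$.

Let $a,b\in\C$ with $|a|\leq2$ and $|b|\leq1$, and set $v(x)=a+be^{ix}$ and $g=|v|^q$.
We claim that $|\widehat g(k)|\leq C|k|^{-3}$ for $k\neq0$.
By continuity, we may assume that $b\neq0$ and $|a|\neq|b|$.
Then $g$ is smooth, and
\[
|g'''|\leq C\big(|v|^{q-1}|b|+|v|^{q-2}|b|^2+|v|^{q-3}|b|^3\big).
\]
The first two terms are bounded, and so is the third if $q\geq3$.
Taking the component of $v$ orthogonal to $a$, we get $|v(x)|\geq|b||\sin(x-x_0)|$ for some $x_0$.
For $q<3$, the third term is therefore at most $|\sin(x-x_0)|^{q-3}$, which is integrable since $q>2$.
Hence $\|g'''\|_1\leq C$, and the claim follows.

Now let $h(w)=a_0+a_1w+a_2w^N$ satisfy $\|h\|_q=1$, so that $|a_j|\leq1$.
Set
\[
G(x,y)=|a_0+a_1e^{ix}+a_2e^{iy}|^q,\qquad J(y)=\frac1{2\pi}\int_0^{2\pi}G(x,Nx+y)\,dx.
\]
Then $\widehat J(l)=\widehat G(-lN,l)$.
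Applying the claim for each fixed $y$, we obtain $|\widehat J(l)|\leq C|lN|^{-3}$ for $l\neq0$.
Thus $\|T_mh\|_q^q-1=J(\pi)-J(0)\leq CN^{-3}$, which is the first inequality in~\eqref{eq:three}.

For the second, let $v,e\in\C$ with $v\neq0$ and $|e|=\ep\in(0,1)$.
The quantity
\[
\big|\,|v-e|^s-|v+e|^s+2s|v|^{s-2}\operatorname{Re}(\overline ve)\,\big|
\]
is at most $C\ep^3|v|^{s-3}$ if $|v|\geq2\ep$, by Taylor's formula, and at most $C\ep^s$ otherwise.
Take $v=1-w$ and $e=\ep w^N$, and integrate over $w\in S^1$.
With $h(w)=1-w+\ep w^N$ and $b_k=\int|1-w|^{s-2}w^k\,dw$, which is real, we get
\begin{equation}\label{eq:taylor}
\|T_mh\|_s^s-\|h\|_s^s\geq 2s\ep(b_{N-1}-b_N)-C\ep^{s+1}.
\end{equation}
The derivative of $(2\sin\frac x2)^{s-1}e^{i(k-1/2)x}$ has integral zero over $[0,2\pi]$.
Writing this out gives $(k-1+\frac s2)b_k=(k-\frac s2)b_{k-1}$, that is,
\[
b_k=\Big(1-\frac{s-1}{k-1+s/2}\Big)b_{k-1}\qquad(k\geq1).
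\]
Since $b_0$ and all of these factors are positive, we have $b_k\geq ck^{1-s}$, and hence $b_{N-1}-b_N\geq cN^{-s}$.
For $\ep=\ep_0/N$, with $\ep_0$ a small enough constant, the right side of~\eqref{eq:taylor} is at least $cN^{-s-1}$.
As $\|h\|_s\leq3$, this proves~\eqref{eq:three}.
\end{proof}

\begin{prop}\label{prop:multipliers}
Suppose that $1\leq q\leq2<s<\I$, or that $1<s<2<q<\I$.
Then the ratio $\|m\|_{\Lambda,s}/\|m\|_{\Lambda,q}$ is unbounded as $\Lambda$ ranges over the finite subsets of $\Z$ and $m$ over the nonzero functions on $\Lambda$.
\end{prop}
\begin{proof}
Assume first that $q\leq2<s$, and fix $r\in(2,s)$.
By Theorem~1 in~\cite{Bou}, for every $N$ there is a set $\Lambda\subseteq\{1,\ldots,N\}$ with $n\geq N^{2/r}$ elements such that $\|h\|_r\leq C\|h\|_2$ for all $h\in\operatorname{span}\{w^j\colon j\in\Lambda\}$.
By H\"older's inequality, these $h$ also satisfy $\|h\|_2\leq C\|h\|_1$.
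Hence $\|T_mh\|_q\leq\|h\|_2\leq C\|h\|_q$ for every $m\colon\Lambda\to\{\pm1\}$.

Let $h(w)=\sum_{j\in\Lambda}w^j$.
Then $|h(e^{ix})|\geq n/2$ for $|x|\leq1/N$, so $\|h\|_s\geq cnN^{-1/s}$.
By Khintchine's inequality, there is $m\colon\Lambda\to\{\pm1\}$ with $\|T_mh\|_s\leq Cn^{1/2}$.
Since $T_m(T_mh)=h$, we conclude that
\begin{equation}\label{eq:bourgain}
\|m\|_{\Lambda,q}\leq C\qquad\text{and}\qquad\|m\|_{\Lambda,s}\geq c\,n^{\frac12-\frac r{2s}},
\end{equation}
with constants depending only on $r$ and $s$.
Letting $N\to\I$ settles this case.

Assume now that $s<2<q$, let $\Lambda$ and $m$ be as in Lemma~\ref{lma:three}, and fix $k\in\N$.
Let $Y$ be the space of trigonometric polynomials on $(S^1)^k$ with frequencies in $\Lambda^k$.
For $r\in\{s,q\}$, the multiplier $m^{\otimes k}$ has norm $\|m\|_{\Lambda,r}^k$ on $(Y,\|\cdot\|_r)$.
Indeed, Fubini's theorem gives the upper bound, and product functions give the lower bound.
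For $M>N$, the map $(j_1,\ldots,j_k)\mapsto\sum_iM^{i-1}j_i$ is a bijection from $\Lambda^k$ onto a set $\Lambda_M\subseteq\Z$, and it carries $m^{\otimes k}$ to a function $m_M$.
For every $H\in C((S^1)^k)$, we have
\[
\lim_{M\to\I}\int_{S^1}H(w,w^M,\ldots,w^{M^{k-1}})\,dw=\int_{(S^1)^k}H,
\]
as one checks on characters, and the convergence is uniform on compact subsets of $C((S^1)^k)$.
Applying this to the functions $|h|^r$, for $h$ in a bounded subset of $Y$, we get $\|m_M\|_{\Lambda_M,r}\to\|m\|_{\Lambda,r}^k$.
Since $k$ is arbitrary, the result follows.
\end{proof}

Our next task is to find these finite sets in the hull of an ideal.

\begin{df}
Let $\Lambda\subseteq\Z$ be finite and nonempty.
A closed set $E\subseteq S^1$ \emph{has the pattern} $\Lambda$ if there are $N\geq1$ with $\Lambda\subseteq[-N,N]$, and $a,d\in S^1$ with $d$ of infinite order, such that
\[
\Lambda=\{j\in\Z\colon|j|\leq2N,\ ad^j\in E\}.
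\]
\end{df}

The following is a version of the lemma that Lebedev and Olevski\u{\i} use in~\cite{LO} to study idempotent multipliers.

\begin{lma}\label{lma:pattern}
If $E\subseteq S^1$ is closed and its boundary $\partial E$ in $S^1$ has positive measure, then $E$ has every pattern.
\end{lma}
\begin{proof}
Let $\Lambda\subseteq[-N,N]$.
Call a family $(B_j)_{|j|\leq2N}$ of Borel subsets of $S^1$ \emph{good} if
\[
\{(a,d)\in S^1\times S^1\colon ad^j\in B_j\text{ for all }j\}
\]
has positive measure.
If $B$ has positive measure, then the constant family $B_j=B$ is good, because $d\mapsto\int\prod_j1_B(ad^j)\,da$ is continuous and is positive at $d=1$.

Suppose that $(B_j)$ is good and that $B_k=\partial E$.
Substituting $x=ad^k$, we see that the measure in question is $\int_{B_k}\Theta$, where
\[
\Theta(x)=\int_{S^1}\prod_{j\neq k}1_{B_j}(xw^{j-k})\,dw.
\]
The function $\Theta$ is continuous, since translation is continuous in $L^1(S^1)$ and $w\mapsto w^{j-k}$ preserves the measure.
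It is positive at some point of $\partial E$, and hence on a nonempty open subset of $S^1\setminus E$.
So the family remains good when $B_k$ is replaced by $S^1\setminus E$.

Start with the constant family $\partial E$, and make this replacement for each $k\notin\Lambda$ in turn.
Since $\partial E\subseteq E$ and almost every $d$ has infinite order, the lemma follows.
\end{proof}

\begin{prop}\label{prop:key}
Let $p,q,s\in[1,\I)$ with $\theta(s)\leq\theta(p)$, and let $I$ be a closed ideal of $F^p(\Z)$ whose hull $E$ has the pattern $\Lambda$.
Let $X$ be a closed subspace of an $L^q$-space, and let $\varphi\colon F^p(\Z)/I\to\B(X)$ be an embedding.
Then, for every $m\colon\Lambda\to\C$,
\[
\|m\|_{\Lambda,s}\leq16\,\|\varphi\|^2\|\varphi^{-1}\|\,\|m\|_{\Lambda,q}.
\]
\end{prop}
\begin{proof}
Let $N$, $a$ and $d$ be as in the definition, and write $\psi(f)=\varphi(f+I)$.
Let $K(w)=\sum_{|j|\leq2N}k_jw^j$ be the de la Vall\'ee Poussin kernel, so that $k_j=1$ for $|j|\leq N$ and $\|K\|_1\leq3$.
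Choose a trigonometric polynomial $P\geq|K|$ with $\widehat P(0)\leq4$.
For $|j|\leq 2N$, set $g_j(z)=\tau_\delta(a^{-1}d^{-j}z)$, where $\delta$ is so small that
\begin{enumerate}
\item the functions $g_j$ have pairwise disjoint supports;
\item the support of $g_j$ is disjoint from $E$ when $j\notin\Lambda$;
\item $\tau_\delta(d^{-l})=0$ whenever $l\neq0$ and $\widehat P(l)\neq0$.
\end{enumerate}

For $w\in S^1$, set $G_w=\sum_jk_jw^jg_j$.
Then $\widehat{G_w}(n)=\widehat{\tau_\delta}(n)a^{-n}K(wd^{-n})$.
Using~(3), we get
\[
\|G_w\|_{F^1}\leq\sum_n\widehat{\tau_\delta}(n)P(wd^{-n})=\sum_l\widehat P(l)w^l\tau_\delta(d^{-l})=\widehat P(0)\leq4.
\]
By~(2) and~(F3), we have $\psi(g_j)=0$ for $j\notin\Lambda$.
Thus the operators
\[
U_w=\psi(G_w)=\sum_{j\in\Lambda}w^j\psi(g_j)
\]
satisfy $\|U_w\|\leq4\|\varphi\|$.

Set $f=\sum_{j\in\Lambda}m(j)g_j^2$.
Given $\xi\in X$, put $\eta_w=\sum_{j\in\Lambda}m(j)w^j\psi(g_j)\xi$.
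By~(1), we have $\psi(f)\xi=U_{\overline w}\,\eta_w$ for all $w$.
Applying the definition of $\|m\|_{\Lambda,q}$ at each point of the measure space underlying $X$, and using Fubini's theorem, we obtain
\[
\int\|\eta_w\|^q\,dw\leq\|m\|_{\Lambda,q}^q\int\|U_w\xi\|^q\,dw.
\]
It follows that $\|\psi(f)\|\leq16\|\varphi\|^2\|m\|_{\Lambda,q}$.

It remains to show that $\|f+I\|\geq\|m\|_{\Lambda,s}$.
Let $g\in f+I$.
For $j\in\Lambda$, the point $ad^j$ belongs to $E$, so $g(ad^j)=m(j)$.
The invertible isometry $R$ of $L^s(S^1)$ given by $(Rh)(w)=a\,h(d\cdot w)$ satisfies $R(w^j)=ad^jw^j$.
Hence $g(R)$ extends $T_m$, and (F1) and (F2) give $\|m\|_{\Lambda,s}\leq\|g(R)\|\leq\|g\|_{F^p}$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $p\in[1,\I)\setminus\{2\}$, and let $I$ be a closed ideal of $F^p(\Z)$ with hull $E$.
Assume that $\partial E$ has positive measure or, more generally, that $E$ has every pattern.
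Then there is no embedding of $F^p(\Z)/I$ into $\B(X)$ if $X$ is
\begin{enumerate}
\item a closed subspace of an $L^q$-space, for any $q\in[1,\I)$; or
\item a quotient of an $L^q$-space, for any $q\in(1,\I]$.
\end{enumerate}
Moreover, there is a closed set with only one accumulation point that has every pattern.
\end{thm}
\begin{proof}
By Lemma~\ref{lma:pattern}, we may assume that $E$ has every pattern.
In case~(1), choose $s\in(1,\I)$ with $\theta(s)\leq\theta(p)$, such that $s>2$ if $q\leq2$, and $s<2$ if $q>2$.
This is possible because $p\neq2$.
By Proposition~\ref{prop:key}, an embedding would give a uniform bound for $\|m\|_{\Lambda,s}/\|m\|_{\Lambda,q}$, contradicting Proposition~\ref{prop:multipliers}.

In case~(2), the dual $X^*$ is a subspace of an $L^{q'}$-space, where $q'$ is the conjugate exponent.
(For $q=\I$, this uses Kakutani's representation theorem.)
The algebra is commutative, so taking adjoints turns an embedding into $\B(X)$ into an embedding into $\B(X^*)$ with the same norms.
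Thus case~(1) applies.

For the last assertion, enumerate the nonempty finite subsets of $\Z$ as $\Lambda_k\subseteq[-N_k,N_k]$.
Choose pairwise disjoint open arcs $J_k\subseteq S^1\setminus\{1\}$ that converge to $1$.
Choose $a_k\in J_k$, and $d_k$ of infinite order, such that $a_kd_k^j\in J_k$ for $|j|\leq2N_k$.
Then $\{1\}\cup\{a_kd_k^j\colon k\in\N,\ j\in\Lambda_k\}$ is as desired.
\end{proof}

The same argument determines the exponent of the distortion in finite dimensions.

\begin{prop}\label{prop:exponent}
Let $p\in[1,\I)\setminus\{2\}$.
If $E\subseteq S^1$ has $n$ points, then the diagonal embedding $\varphi\colon Q^p(E)\to\B(\ell^p(E))$ satisfies $\|\varphi\|=1$ and $\|\varphi^{-1}\|\leq n^{\theta(p)}$.
Conversely, given $\ep>0$, there are sets $E$ of arbitrarily large finite cardinality $n$ such that
\[
\|\varphi\|^2\|\varphi^{-1}\|\geq n^{\theta(p)-\ep}
\]
for every $q\in[1,\I]$, every $L^q$-space $X$, and every embedding $\varphi\colon Q^p(E)\to\B(X)$.
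\end{prop}
\begin{proof}
Let $f\colon E\to\C$ satisfy $\|f\|_\I\leq1$.
Extend it by $g(z)=\sum_{t\in E}f(t)\tau_\delta(t^{-1}z)$, with $\delta$ so small that the summands have disjoint supports.
Then $\|g\|_{F^2}=\|g\|_\I\leq1$, and the Cauchy--Schwarz inequality gives
\[
\|g\|_{F^1}^2\leq\sum_k\widehat{\tau_\delta}(k)\Big|\sum_{t\in E}f(t)t^{-k}\Big|^2=\sum_{t\in E}|f(t)|^2\leq n.
\]
By interpolation and duality, $\|g\|_{F^p}\leq n^{\theta(p)}$.

For the converse, choose $2<r<s<\I$ with $\theta(s)\leq\theta(p)$ and $\frac12-\frac r{2s}>\theta(p)-\ep$.
Let $\Lambda$ be as in~\eqref{eq:bourgain}, and let $E=\{d^j\colon j\in\Lambda\}$ with $d$ of infinite order.
By taking adjoints, we may assume that $q\leq2$.
Now combine~\eqref{eq:bourgain} with Proposition~\ref{prop:key}.
\end{proof}

\begin{rmk}\label{rmk:sharp}
In Theorem~\ref{thm:main}, it is not enough that $\partial E$ have Hausdorff dimension one.
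Indeed, by~\cite{Wik} there are closed sets $E$ of dimension one with $Q^1(E)=C(E)$.
They satisfy $\partial E=E$, and $Q^p(E)$ is isomorphic to $C(E)$ for all $p$.

For $p>1$, it is also not enough that $E\neq S^1$ have positive measure.
Let $E$ be a nondegenerate closed arc.
By Stechkin's theorem (see~\cite{EG}), a function $g$ of bounded variation on $S^1$ is the symbol of a convolution operator on $\ell^p(\Z)$ of norm at most $C_p(\|g\|_\I+\operatorname{Var}g)$.
Letting $\varphi(f)$ be the operator with symbol $1_Ef$, we obtain a bounded homomorphism $\varphi\colon Q^p(E)\to\B(\ell^p(\Z))$.
Let $e_\delta\in F^1(\Z)$ be the trapezoid function that equals $1$ on $E$ and vanishes outside the $\delta$-neighborhood of $E$.
Given a trigonometric polynomial $f$, we apply Stechkin's theorem to $(e_\delta-1_E)f$ and get
\[
\|f\|_{Q^p(E)}\leq\limsup_{\delta\to0}\|e_\delta f\|_{F^p}\leq\|\varphi(f)\|+5C_p\sup_E|f|\leq(1+5C_p)\|\varphi(f)\|.
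\]
Hence $\varphi$ is an embedding.
\end{rmk}

\begin{rmk}\label{rmk:nilpotent}
The algebras $Q^p(E)$ are commutative, unital and semisimple.
If these properties are given up, there is a quick way to see that quotients of subspaces are needed in Le Merdy's theorem.
Let $p\in(1,\I)$, let $Z\subseteq Y$ be closed subspaces of $L^p$, and set $X=Y/Z$.
The matrices
\[
\begin{pmatrix}0&f&\lambda\\0&0&y\\0&0&0\end{pmatrix},\qquad f\in Z^\perp,\ y\in Y,\ \lambda\in\C,
\]
form a closed algebra of operators on $\C\oplus_pL^p\oplus_p\C$.
Those with $f\in Y^\perp$, $y\in Z$ and $\lambda=0$ form a closed ideal.
The quotient is $X^*\oplus X\oplus\C e$, with $f\cdot x=f(x)e$ for $f\in X^*$ and $x\in X$.

Let $\varphi$ be a bounded, injective homomorphism from this quotient to $\B(W)$, for a Banach space $W$.
Choose $\xi\in W$ and $\eta\in W^*$ with $\eta(\varphi(e)\xi)=1$.
Then $\eta(\varphi(f)\varphi(x)\xi)=f(x)$, so $x\mapsto\varphi(x)\xi$ is an isomorphism from $X$ onto a subspace of $W$.
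For $2<r<p$, we may take $X=\ell^r$, which is a quotient of $L^p[0,1]$ but is not isomorphic to a subspace of an $L^p$-space.
\end{rmk}

\section{The isometric case}

A \emph{relation} on a set $F\subseteq S^1$ is a finitely supported family $(n_t)_{t\in F}$ of integers with $\sum_tn_t=0$ and $\prod_tt^{n_t}=1$.
We say that $F$ is \emph{affinely independent} if it has no nonzero relation.
A function $f\colon F\to S^1$ is \emph{affine} if $\prod_tf(t)^{n_t}=1$ for every relation on $F$.

The power series argument in the next lemma goes back to Forelli and Plotkin.
We use it in the form given by Neuwirth in~\cite{Neu}.

\begin{lma}\label{lma:affine}
Let $p\in[1,\I)\setminus\{2\}$, let $F\subseteq S^1$ be finite and nonempty, and let $f\colon F\to S^1$ satisfy $\|f\|_{Q^p(F)}\leq1$.
Then $f$ is affine.
\end{lma}
\begin{proof}
Write $F=\{t_0,\ldots,t_k\}$, and choose $s\in(1,2)$ with $\theta(s)\leq\theta(p)$.
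Let $G$ be the closed subgroup of $(S^1)^{k+1}$ generated by $\gamma=(t_0,\ldots,t_k)$, and let $\chi_0,\ldots,\chi_k$ be its coordinate characters.
Translation by $\gamma$ is an invertible isometry of $L^s(G)$ that sends $\chi_j$ to $t_j\chi_j$.
By (F1) and (F2), the map $\chi_j\mapsto f(t_j)\chi_j$ is contractive on the span of these characters in $L^s(G)$.
The same holds for $\overline f$, so the map is isometric.

Set $\psi_j=\chi_j/\chi_0$ and $\omega_j=f(t_j)/f(t_0)$ for $j=1,\ldots,k$.
For small $c\in\C^k$, the binomial series gives, in multi-index notation,
\[
\int_G\Big|\chi_0+\sum_{j=1}^kc_j\chi_j\Big|^s=\sum_{\alpha,\beta}\binom{s/2}{\alpha}\binom{s/2}{\beta}c^\alpha\overline c^{\,\beta}\int_G\psi^{\alpha-\beta}.
\]
Here $\binom{s/2}{\alpha}=\frac s2(\frac s2-1)\cdots(\frac s2-|\alpha|+1)/\alpha!$ is never zero.
The left side does not change when each $c_j$ is replaced by $\omega_jc_j$.
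Comparing coefficients, we see that $\omega^{\alpha-\beta}=1$ whenever the character $\psi^{\alpha-\beta}$ is trivial.

Given a relation $(n_0,\ldots,n_k)$, choose $\alpha$ and $\beta$ with $\alpha-\beta=(n_1,\ldots,n_k)$.
Then $\psi^{\alpha-\beta}(\gamma)=\prod_{j=0}^kt_j^{n_j}=1$, so this character is trivial.
Hence $\prod_{j=0}^kf(t_j)^{n_j}=\omega^{\alpha-\beta}=1$.
\end{proof}

We write $\mu_n$ for the group of $n$-th roots of unity, and call a set of the form $t\mu_n$ a \emph{coset} of order $n$.
The algebra $Q^q(t\mu_n)$ is canonically isometric to $F^q(\Z_n)$, the algebra of circulant matrices acting on $\ell^q_n$; see Remark~2.7 in~\cite{GTquot}, and~\cite{GTfun}.
With this identification, the structure theorem of Gardella and Thiel (Sections~3 and~5 of~\cite{GTisom}) contains the following statement.
For $q=2$, it is the spectral theorem.

\begin{thm}[Gardella--Thiel]\label{thm:GT}
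Let $q\in[1,\I)$, and let $v$ be an invertible isometry of an $L^q$-space with spectrum $E\neq S^1$.
Then there are closed, possibly empty sets $\sigma_1,\ldots,\sigma_M$ with union $E$ and with $\mu_n\sigma_n=\sigma_n$, such that the Gelfand transform identifies the Banach algebra generated by $v$ and $v^{-1}$ with $C(E)$, normed by
\[
\|f\|=\sup_{D\in\D}\|f|_D\|_{Q^q(D)},\qquad\text{where }\ \D=\{t\mu_n\colon n\leq M,\ t\in\sigma_n\}.
\]
\end{thm}

For $E\subseteq S^1$ and $L\geq1$, we set $E^L=\{t^L\colon t\in E\}$.
The \emph{$L$-fibers} of $E$ are the sets $\{t\in E\colon t^L=\zeta\}$, for $\zeta\in E^L$.

\begin{thm}\label{thm:isometric}
Let $p\in[1,\I)\setminus\{2\}$, and let $I$ be a nonzero, proper, closed ideal of $F^p(\Z)$ with hull $E$.
Suppose that $F^p(\Z)/I$ is an $L^q$-operator algebra for some $q\in[1,\I)$.
Then $I=I(E)$, and there is $L\geq1$ such that
\begin{enumerate}
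\item the set $E^L$ is affinely independent;
\item every $L$-fiber of $E$ is a coset;
\item distinct $L$-fibers have coprime orders.
\end{enumerate}
If $\theta(q)\neq\theta(p)$, then all the fibers are singletons, and $F^p(\Z)/I=C(E)$ isometrically.
\end{thm}
\begin{proof}
We have $\emptyset\neq E\neq S^1$.
By Lemma~2.1 and Remark~2.2 in~\cite{GTquot}, we may assume that the representation is unital, and then the image of the function $z$ is an invertible isometry with spectrum $E$.
Thus Theorem~\ref{thm:GT} describes $F^p(\Z)/I$.
In particular, this algebra is semisimple, so $I=I(E)$.
Set $L=M!$, so that every $D\in\D$ is contained in an $L$-fiber.

We claim that if $F$ is a finite union of fibers and $f\colon F\to\C$, then
\begin{equation}\label{eq:local}
\|f\|_{Q^p(F)}=\max\{\|f|_D\|_{Q^q(D)}\colon D\in\D,\ D\subseteq F\}.
\end{equation}
Since $Q^p(F)$ is a quotient of $Q^p(E)$, the left side is at least the right side.
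For the converse, extend $f$ by $g(z)=\sum_{t\in F}f(t)\tau_\delta(t^{-1}z)$.
Take $\delta$ so small that the summands have disjoint supports, and that a point of $F$ within arc distance $\delta$ of some $\sigma_n$ belongs to that $\sigma_n$.
Let $D\subseteq\sigma_n$ be a coset of order $n$ on which $g$ is not identically zero.
Then $D=e^{ix}t\mu_n$ for some $t\in F$ and $|x|<\delta$.
It follows that $t\in\sigma_n$, so $D_0=t\mu_n$ belongs to $\D$ and is contained in $F$.
Moreover, $g|_D$ is a rotation of $\tau_\delta(e^{ix})f|_{D_0}$, so its norm is at most $\|f|_{D_0}\|_{Q^q(D_0)}$.
This proves the claim.

Note that the functions $cz^k$ and $c1_{\{t\}}$, for $|c|=1$, have norm at most one in every $Q^q(D)$.
(The latter is the restriction of a rotation of $c\tau_\delta$.)
We now apply~\eqref{eq:local} and Lemma~\ref{lma:affine} three times.

(1). Let $t_1,\ldots,t_k$ lie in distinct fibers, and let $(n_1,\ldots,n_k)$ be a relation on $\{t_1^L,\ldots,t_k^L\}$.
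Then $(Ln_1,\ldots,Ln_k)$ is a relation on $\{t_1,\ldots,t_k\}$.
For $c_1,\ldots,c_k\in S^1$, the function that equals $c_j$ on the fiber of $t_j$ has norm one on the union of these fibers, and is therefore affine.
Thus $\prod_jc_j^{Ln_j}=1$ for all choices of the $c_j$, which forces $n_1=\dots=n_k=0$.

(2). Let $F$ be a fiber.
We show that $F\in\D$, which is clear if $F$ is a singleton.
Otherwise, choose distinct $t,t'\in F$ at minimal distance.
Suppose that no member of $\D$ contains both.
Then $1_{\{t\}}+c1_{\{t'\}}$ has norm one in $Q^p(F)$ for every $c\in S^1$, so its restriction to $\{t,t'\}$ is affine.
As $t^L=(t')^L$, this gives $c^L=1$ for all $c\in S^1$, which is absurd.
So some $D\in\D$ contains $t$ and $t'$, and $D\subseteq F$.
Consecutive points of $D$ are no farther apart than $t$ and $t'$.
By minimality, no point of $F$ lies between them, and hence $F=D$.

(3). Let $t\mu_n$ and $t'\mu_{n'}$ be distinct fibers, and let $\omega\in\mu_n\cap\mu_{n'}$.
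The function that equals $z$ on the first fiber and $1$ on the second has norm one, so it is affine.
Applying this to the identity $(t\omega)\,t^{-1}(t'\omega)^{-1}t'=1$, we get $\omega=1$.
Thus $n$ and $n'$ are coprime.

Finally, suppose that some fiber $F$ has order $n\geq2$.
Since $F\in\D$, equation~\eqref{eq:local} shows that $Q^p(F)$ and $Q^q(F)$ have the same norm.
In other words, every circulant matrix has the same norm on $\ell^p_n$ as on $\ell^q_n$.
The circulant matrix with first column $(n^{-1/2}e^{\pi ij(j+n)/n})_{j=0}^{n-1}$ is unitary, and its norm on $\ell^r_n$ is $n^{\theta(r)}$.
Indeed, for $r\leq2$ this follows by testing on a basis vector and by interpolation, and for $r>2$ by duality.
Hence $\theta(q)=\theta(p)$.
If, on the other hand, all the fibers are singletons, then the norm in Theorem~\ref{thm:GT} is the supremum norm.
\end{proof}

\begin{rmk}\label{rmk:recover}
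The orders of the fibers divide $L$ and are pairwise coprime, so only finitely many fibers have more than one point.
Thus $E$ is the union of a finite set and an affinely independent set.
By~(1), it contains no progression $a,ad,ad^2$ with $d$ of infinite order.
In particular, $E$ has measure zero, by the first paragraph of the proof of Lemma~\ref{lma:pattern}.
This contains Theorem~2.5 in~\cite{GTquot}.
It also shows that density of $S^1\setminus E$ does not suffice for representability, a point left open there.
\end{rmk}

A closed set $E\subseteq S^1$ is a \emph{Helson set with constant one} if $\sup_{n\in\Z}|\int z^n\,d\nu|=\|\nu\|$ for every complex measure $\nu$ on $E$.
By duality, this means that $Q^1(E)=C(E)$ isometrically.
This classical notion gives a complete answer for $F^1(\Z)=\ell^1(\Z)$.

\begin{thm}\label{thm:p1}
Let $I$ be a nonzero, proper, closed ideal of $\ell^1(\Z)$ with hull $E$.
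Then $\ell^1(\Z)/I$ is an $L^1$-operator algebra if and only if $I=I(E)$ and there is $L\geq1$ such that $E^L$ is a Helson set with constant one and the $L$-fibers of $E$ are cosets of pairwise coprime orders.

For $q\in(1,\I)$, it is an $L^q$-operator algebra if and only if $I=I(E)$ and $E$ is a Helson set with constant one.
\end{thm}
\begin{proof}
The second statement follows from the last assertion of Theorem~\ref{thm:isometric}, since $C(E)$ acts isometrically on $\ell^q(E)$.

Suppose that $\ell^1(\Z)/I$ is an $L^1$-operator algebra, and let $L$ be as in the proof of Theorem~\ref{thm:isometric}.
It remains to check the Helson condition.
For $h\in C(E^L)$, the function $h(z^L)$ is constant on each $D\in\D$, so it has norm $\|h\|_\I$ in $Q^1(E)$.
Let $\nu$ be a measure of norm one on $E^L$, and write $\nu=u^L|\nu|$ with $u$ a unimodular Borel function.
Choose a probability measure $\rho$ on $E$ whose image under $z\mapsto z^L$ is $|\nu|$.
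The image of $u(z^L)\rho$ is $u|\nu|$, which has norm one.
Testing against the functions $h(z^L)$, we see that $u(z^L)\rho$ has norm one as a functional on $Q^1(E)$.
That is,
\[
\sup_n\Big|\int z^nu(z^L)\,d\rho\Big|=1.
\]
So there are $n_k\in\Z$ and $c_k\in S^1$ such that $c_kz^{n_k}u(z^L)\to1$ in $L^2(\rho)$.
The $L$-th powers of these unimodular functions also converge to $1$.
Integrating them gives $c_k^L\int z^{n_k}\,d\nu\to1$, as required.

Conversely, suppose that $E$ and $L$ are as in the statement.
Let $D_1,\ldots,D_k$ be the finitely many fibers with more than one point.
For $f\in C(E)$, let $\|f\|_*$ be the supremum of $\|f|_D\|_{Q^1(D)}$ over all fibers $D$.
This norm is equivalent to the supremum norm, and $(C(E),\|\cdot\|_*)$ acts isometrically on the $\ell^1$-direct sum of the spaces $\ell^1_{|D|}$.
The restriction map $\ell^1(\Z)\to(C(E),\|\cdot\|_*)$ is contractive and has kernel $I(E)$.
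It induces an isometric isomorphism on $Q^1(E)$ provided that its adjoint is isometric.
So it suffices to prove that
\begin{equation}\label{eq:dual}
\Big|\int f\,d\lambda\Big|\leq\sup_n\Big|\int z^n\,d\lambda\Big|
\end{equation}
whenever $\|f\|_*\leq1$ and $\lambda$ is a measure on $E$.

The unit ball of $Q^1(D_j)\cong\ell^1(\Z_{|D_j|})$ is the convex hull of the functions $cz^l$ with $|c|=1$.
Hence $f$ is a convex combination of Borel functions $g$ that agree with $f$ outside $D_1\cup\dots\cup D_k$ and have the form $c_jz^{l_j}$ on each $D_j$.
Given such a $g$, the Chinese remainder theorem provides $l$ with $l\equiv l_j$ modulo $|D_j|$ for all $j$.
Then $z^{-l}g$ is constant on every fiber, so $g(z)=z^lh(z^L)$ for a Borel function $h$ on $E^L$ with $|h|\leq1$.
If $\nu$ is the image of $z^l\lambda$ under $z\mapsto z^L$, then
\[
\Big|\int g\,d\lambda\Big|=\Big|\int h\,d\nu\Big|\leq\|\nu\|=\sup_n\Big|\int z^{l+Ln}\,d\lambda\Big|.
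\]
This proves~\eqref{eq:dual}.
\end{proof}

For general $p$, we obtain a complete answer in the following situation.

\begin{cor}\label{cor:countable}
Let $p\in[1,\I)\setminus\{2\}$, let $q\in[1,\I)$, and let $E\subseteq S^1$ be nonempty, countable and closed.
Assume that $\theta(q)\neq\theta(p)$, or that no quotient of two distinct points of $E$ is a root of unity.
Then $Q^p(E)$ is an $L^q$-operator algebra if and only if $E$ is affinely independent.
\end{cor}
\begin{proof}
Suppose that $Q^p(E)$ is an $L^q$-operator algebra.
Under either assumption, the fibers in Theorem~\ref{thm:isometric} are singletons, so $E$ inherits affine independence from $E^L$.

Conversely, let $E$ be affinely independent.
By Kronecker's theorem, every unimodular function on a finite subset of $E$ can be approximated by functions $cz^n$ with $|c|=1$.
Since all measures on $E$ are discrete, $E$ is a Helson set with constant one.
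By~(F1), it follows that $Q^p(E)=C(E)$ isometrically.
\end{proof}

For $p>1$, we have not determined which of the sets allowed by Theorem~\ref{thm:isometric} actually occur.
The following are the two basic cases that remain.

\begin{pbm}\label{pbm:open}
Let $p\in(1,\I)\setminus\{2\}$.
For which $n\geq2$ is $Q^p(\{1\}\cup t\mu_n)$ an $L^p$-operator algebra, where $t$ has infinite order?
For which uncountable, closed, affinely independent sets $E$ is $Q^p(E)=C(E)$ isometrically?
\end{pbm}

\end{document}
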